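\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\title{Irreducible right alternative bimodules over matrix algebras}
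\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the nonassociative irreducible right alternative bimodules over $\Mat_n(F)$, $\operatorname{char}F\neq 2$, are governed by a quiver with four vertices, and we use this to solve a problem of Shestakov from the Dniester Notebook. Apart from three bimodules of dimensions $2$, $4$ and $6$, the irreducible unital bimodules over $\Mat_2(F)$ correspond, by an explicit formula, to all but one of the simple modules over the free associative algebra on three generators. For every $n$ and algebraically closed $F$, we parametrize the finite dimensional irreducible bimodules, unital or not, by moduli spaces of quiver representations, and determine exactly which of these spaces are nonempty.
\end{abstract}

\maketitle

\section{Introduction}

In 1954, Albert (\cite{A54}) proved that a finite dimensional semisimple algebra of characteristic different from $2$ which satisfies the \emph{right alternative} identity $(xy)y=x(yy)$ is alternative. The alternative bimodules over these algebras were described by Schafer and Jacobson (\cite{S52}, \cite{J54}). Over a matrix algebra $\Mat_n(F)$, the only irreducible unital ones are the regular bimodule and, for $n=2$, the two dimensional Cayley bimodule.

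Albert's theorem does not extend to bimodules. In the Dniester Notebook (\cite{DN}), Shestakov asked for a description of the finite dimensional irreducible right alternative bimodules over $\Mat_2(F)$. Murakami and Shestakov (\cite{MS01}) treated the unital bimodules of dimension at most six, and found that there are already infinitely many irreducible ones. Such bimodules also arise as the odd parts of right alternative superalgebras; see the survey \cite{PS24}.

More recently, Pchelintsev, Shashkov and Shestakov (\cite{PSS21}) showed that unital right alternative bimodules over the Cayley algebra are alternative, when the field is algebraically closed. For $\Mat_n(F)$ with $n\geq 3$, Murakami, Pchelintsev and Shashkov (\cite{MPS22}) proved that a unital bimodule is the direct sum of an associative bimodule and a so-called Graves bimodule. They described the subclass of twisted Graves bimodules, and constructed an irreducible bimodule of the minimal dimension $n(n-1)$. To our knowledge, neither the irreducible bimodules nor their dimensions have been determined for any $n\geq 2$.

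In this paper, we solve Shestakov's problem and its analogue for all $n\geq 2$. Our results are arranged as follows:
\begin{itemize}
\item In Section~\ref{sec:quiver}, we use the coproduct $b\mapsto b\ot1+1\ot b$ to make a semisimple algebra of symmetric tensors act on every Graves bimodule. This turns the defining identities into linear algebra data without relations.
\item In Section~\ref{sec:frames}, we introduce frames, and show that the nonassociative irreducible bimodules are in bijection with the simple frames (Theorem~\ref{thm:frames}).
\item In Section~\ref{sec:two}, we list all irreducible unital bimodules over $\Mat_2(F)$, of any dimension and over any field of characteristic different from $2$ (Theorem~\ref{thm:two}). They are the regular bimodule, the Cayley bimodule, one bimodule of dimension six, and explicit bimodules $\Mat_2(F)\ot W$, where $W$ runs over all simple $F\langle x_1,x_2,x_3\rangle$-modules except one.
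\item In Section~\ref{sec:exist}, we prove a maximal rank statement which decides in which dimensions frames exist.
\item In Section~\ref{sec:class}, we classify the finite dimensional irreducible bimodules for every $n$, over an algebraically closed field (Theorem~\ref{thm:class}). The nonassociative ones form irreducible varieties indexed by an explicit set of triples of integers, and we compute the dimension of each variety. As for $n=2$, the answer contains the classification of simple modules over a free algebra (Proposition~\ref{prop:wild}), so normal forms cannot be expected. We close with an application to right-symmetric bimodules.
\end{itemize}

\subsection{Future Directions}
Two questions are left open here.
\begin{itemize}
\item In characteristic $2$, the algebra of symmetric tensors is no longer semisimple, and our description does not apply.
\item Lemma~\ref{lem:triples} holds for every associative algebra with identity. It should lead to a similar classification over semisimple algebras with several simple components.
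\end{itemize}

\section{Right alternative bimodules and their linear data}\label{sec:quiver}

\subsection{Background and Notation}
Throughout, $F$ is a field of characteristic different from $2$, $V=F^n$ with $n\geq 2$ and standard basis $v_1,\dots,v_n$, and $A=\End(V)=\Mat_n(F)$. We write $V\ot V=S^2V\oplus\Lambda^2V$ for the decomposition into symmetric and skew-symmetric tensors. Until the end of Section~\ref{sec:two}, vector spaces may have infinite dimension.

Let $M$ be a vector space with bilinear left and right actions of $A$, and put $L_am=am$ and $R_am=ma$. We call $M$ a \emph{right alternative bimodule}, or simply a \emph{bimodule}, if the split null extension $A\oplus M$ is right alternative. In terms of the associator $(x,y,z)=(xy)z-x(yz)$, this says that $(m,a,b)=-(m,b,a)$ and $(a,m,b)=-(a,b,m)$. Equivalently, for all $a,b\in A$,
\begin{align}
R_aR_b+R_bR_a&=R_{ab+ba},\label{eq:R}\\
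[R_b,L_a]&=L_aL_b-L_{ab}.\label{eq:L}
\end{align}
A bimodule is \emph{unital} if $L_1=R_1=\mathrm{id}$, and \emph{irreducible} if it is nonzero and has no nonzero proper subbimodule. There are four irreducible associative bimodules: the regular bimodule $A$, the left module $V$ with $R=0$, the right module $V^*$ with $L=0$, and $F$ with both actions zero. Only the first is unital.

\begin{definition}
A \emph{Graves bimodule} is a bimodule in which $R_aR_b=R_{ab}$ for all $a,b$.
\end{definition}

A Graves bimodule is associative if and only if $R=0$. Indeed, associativity gives $R_{ab}=R_{ba}$, which forces the homomorphism $R$ to vanish on the simple algebra $A$. The converse follows from \eqref{eq:L}.

The next lemma is proved in \cite{MPS22} for unital bimodules and $n\geq3$. We give a short argument that covers all cases.

\begin{lemma}\label{lem:split}
Every bimodule is the direct sum of an associative bimodule and a Graves bimodule.
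\end{lemma}
\begin{proof}
By a theorem of Jacobson and Rickart (\cite{JR50}), a Jordan homomorphism from a ring of $n\times n$ matrices, $n\geq 2$, to an associative ring is the sum of a homomorphism $\rho$ and an antihomomorphism $\sigma$ whose images annihilate each other. By \eqref{eq:R}, we can write $R=\rho+\sigma$ in this way. Then
\[[R_b,R_c]-R_{[b,c]}=-2\sigma([b,c]).\]
Applying \eqref{eq:L} twice, we get
\[[R_b,[R_c,L_a]]=L_a(L_bL_c+L_cL_b)-L_{ab}L_c-L_{ac}L_b-L_aL_{cb}+L_{acb}.\]
Subtracting the same expression with $b$ and $c$ exchanged gives
\[[[R_b,R_c],L_a]=L_aL_{[b,c]}-L_{a[b,c]}=[R_{[b,c]},L_a].\]
Hence $\sigma([b,c])$ commutes with every $L_a$. Since commutators generate $A$, so does all of $\sigma(A)$. In particular, the idempotent $\sigma(1)$ is an endomorphism of the bimodule. On its kernel we have $R=\rho$. On its image, $R=\sigma$ commutes with $L$, so the image is associative by \eqref{eq:L}.
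\end{proof}

\subsection{The action of symmetric tensors}
Let $B$ be any associative algebra with identity. Graves bimodules over $B$ are defined by the same equations. Let $S\subset B\ot B$ be the subalgebra of symmetric tensors, and put $\Delta(b)=b\ot1+1\ot b$. These elements generate $S$, because
\[a\ot b+b\ot a=\Delta(a)\Delta(b)-\Delta(ab).\]
We view $B\ot B$ as a left $B$-module through the first factor, and as a right $S$-module by multiplication.

\begin{lemma}\label{lem:triples}
The category of unital Graves bimodules over $B$ is equivalent to the category of triples $(N,M,\theta)$, where $N$ is a left $S$-module, $M$ is a left $B$-module, and $\theta:(B\ot B)\ot_SN\to M$ is a $B$-linear map such that
\[\Phi:N\to M,\qquad \Phi(y)=\theta((1\ot1)\ot y),\]
is bijective. The bimodule attached to a triple is $M$, with $R_b$ given by the $B$-module structure and
\[L_a\Phi(y)=\theta((1\ot a)\ot y).\]
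\end{lemma}
\begin{proof}
Given a unital Graves bimodule $M$, define $\Theta:B\ot B\to\End(M)$ by $\Theta(c\ot a)=R_cL_a$. By \eqref{eq:L},
\[\Theta((c\ot a)\Delta(b))=R_c(R_bL_a+L_{ab})=R_cL_a(L_b+R_b)=\Theta(c\ot a)\Theta(\Delta(b)).\]
Therefore $\Theta(xs)=\Theta(x)\Theta(s)$ for all $x\in B\ot B$ and $s\in S$. Let $N$ be the space $M$ with $S$ acting through $\Theta$, and set $\theta(x\ot y)=\Theta(x)y$. This is a triple with $\Phi=\mathrm{id}$.

Conversely, in any triple we have $(L_b+R_b)\Phi(y)=\theta(\Delta(b)\ot y)=\Phi(\Delta(b)y)$. It follows that
\[L_a(L_b+R_b)\Phi(y)=\theta((b\ot a+1\ot ab)\ot y)=(R_bL_a+L_{ab})\Phi(y),\]
which is \eqref{eq:L}. Both constructions are functorial, and they are mutually inverse once $N$ is identified with $M$ by $\Phi$.
\end{proof}

We now make this explicit for $A$. Given linear maps $\alpha:V\ot P\to U$ and $\beta:V\ot Q\to U$, we write
\begin{equation}\label{eq:phi}
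\varphi:(S^2V\ot P)\oplus(\Lambda^2V\ot Q)\to V\ot U,\qquad \varphi(s,\lambda)=(1\ot\alpha)s+(1\ot\beta)\lambda.
\end{equation}

\begin{definition}
A \emph{system} consists of six vector spaces $P,Q,T,Z,U,U_0$ and linear maps
\[\alpha:V\ot P\to U,\quad \beta:V\ot Q\to U,\quad \delta:T\to U,\quad\gamma:V\ot T\to U_0,\quad\zeta:Z\to U_0,\]
such that the following map is bijective:
\begin{gather*}
\Phi:(S^2V\ot P)\oplus(\Lambda^2V\ot Q)\oplus(V\ot T)\oplus Z\to(V\ot U)\oplus U_0,\\
\Phi(s,\lambda,w,z)=\big(\varphi(s,\lambda)+(1\ot\delta)w,\ \gamma w+\zeta z\big).
\end{gather*}
A morphism of systems consists of six linear maps that commute with the five structure maps.
\end{definition}

\begin{proposition}\label{prop:systems}
The category of Graves bimodules over $A$ is equivalent to the category of systems. The bimodule attached to a system is $(V\ot U)\oplus U_0$, with $R_a=(a\ot1)\oplus0$ and
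\begin{equation}\label{eq:action}
L_a\Phi(s,\lambda,w,z)=\big((1\ot\alpha)(1\ot a\ot1)s+(1\ot\beta)(1\ot a\ot1)\lambda,\ \gamma(a\ot1)w\big).
\end{equation}
It is unital if and only if $T=Z=U_0=0$, and associative if and only if $U=0$.
\end{proposition}
\begin{proof}
Adjoining an identity to $A$ gives the algebra $B=A\times Ff$, with $f^2=f$. Graves bimodules over $A$ are the same as unital Graves bimodules over $B$, so we can apply Lemma~\ref{lem:triples}. The symmetric tensors in $A\ot A=\End(V\ot V)$ form the commutant of the flip. Hence
\[S=\End(S^2V)\times\End(\Lambda^2V)\times A\times F,\]
where the third factor consists of the elements $a\ot f+f\ot a$, and the fourth is spanned by $f\ot f$. Modules over $S$ and over $B$ therefore decompose functorially as
\[N=(S^2V\ot P)\oplus(\Lambda^2V\ot Q)\oplus(V\ot T)\oplus Z,\qquad M=(V\ot U)\oplus U_0.\]
As a $(B,S)$-bimodule,
\[B\ot B=\Hom(S^2V,V\ot V)\oplus\Hom(\Lambda^2V,V\ot V)\oplus(A\ot f)\oplus(f\ot A)\oplus F(f\ot f).\]
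Tensoring term by term, we get
\[(B\ot B)\ot_SN=(V\ot V\ot P)\oplus(V\ot V\ot Q)\oplus(V\ot T)\oplus(V\ot T)\oplus Z.\]
On the first three summands, $B$ acts through $A$ on the first factor $V$. On the last two, it acts through $Ff$. Thus the $B$-linear maps to $M$ are exactly those of the form $(1\ot\alpha,1\ot\beta,1\ot\delta,\gamma,\zeta)$. The formulas for $\Phi$ and $L_a$ are now those of Lemma~\ref{lem:triples}.

The bimodule is unital over $A$ exactly when $R_f=L_f=0$. The first condition says that $U_0=0$. Since $L_f\Phi(s,\lambda,w,z)=((1\ot\delta)w,\zeta z)$ and $\Phi$ is injective, the second then says that $T=Z=0$. Finally, $R$ vanishes on $A$ exactly when $U=0$.
\end{proof}

A morphism of systems is injective on the bimodules if and only if it is injective on all six spaces. So subbimodules correspond to \emph{subsystems}, that is, to collections of subspaces which form a system under the restricted maps. We call a system \emph{simple} if its bimodule is irreducible.

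\section{Frame of an irreducible bimodule}\label{sec:frames}

In this section, we show that a simple system is determined by a smaller set of data.

\begin{definition}
A \emph{frame} $X=(P,Q,U,\alpha,\beta,K)$ consists of linear maps $\alpha:V\ot P\to U$ and $\beta:V\ot Q\to U$ for which the map $\varphi$ of \eqref{eq:phi} is injective, together with a subspace $K$ such that
\[V\ot U=\im\varphi\oplus K.\]
A morphism of frames consists of linear maps on $P,Q,U$ that commute with $\alpha,\beta$ and respect the subspaces $K$. A \emph{subframe} is a collection of subspaces $P',Q',U',K'$ of $P,Q,U,K$ which forms a frame under the restricted maps. A nonzero frame is \emph{simple} if it has no nonzero proper subframe.
\end{definition}

In a subframe we have $K'=K\cap(V\ot U')$, because $V\ot U'=\im\varphi'\oplus K'$ and $K\cap\im\varphi=0$. A subframe is zero if and only if $U'=0$, and it equals $X$ if and only if $U'=U$.

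Given a frame $X$, let $T\subset U$ be the smallest subspace with $K\subset V\ot T$. Let $\delta$ be its inclusion, let $\gamma$ be the projection of $V\ot T$ onto $U_0:=(V\ot T)/K$, and set $Z=0$. The second component of $\Phi$ is surjective, and the first component maps the kernel of the second bijectively onto $V\ot U$. We thus obtain a system $\Sigma(X)$, whose bimodule we denote by $G(X)$.

\begin{theorem}\label{thm:frames}
The assignment $X\mapsto G(X)$ is a bijection between the isomorphism classes of simple frames and those of nonassociative irreducible bimodules over $A$. The bimodule $G(X)$ is unital if and only if $K=0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:split} and Proposition~\ref{prop:systems}, we need to classify the simple systems with $U\neq0$. Let $\Sigma$ be one of them. The spaces
\[T'=\ker\delta,\qquad Z'=Z,\qquad U_0'=\gamma(V\ot T')+\zeta(Z),\qquad P'=Q'=U'=0\]
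form a proper subsystem, which must vanish. So $Z=0$, and we can regard $T$ as a subspace of $U$. The bijectivity of $\Phi$ now says that $\gamma$ is surjective and that $X=(P,Q,U,\alpha,\beta,\ker\gamma)$ is a frame. Then $\Sigma(X)$ is a nonzero subsystem of $\Sigma$, hence $\Sigma=\Sigma(X)$.

Next, we show that $\Sigma(X)$ is simple if and only if $X$ is. A subframe $X'\subset X$ induces a morphism $\Sigma(X')\to\Sigma(X)$, which is injective because $K\cap(V\ot T')=K'$. This proves one direction. Conversely, let $X$ be simple and let $\Sigma'$ be a nonzero subsystem of $\Sigma(X)$. Then $U_0'=\gamma(V\ot T')$, and the spaces $P',Q',U',K\cap(V\ot T')$ form a subframe. This subframe is nonzero, since $U'=0$ would force $T'=0$ and $U_0'=0$. Hence it equals $X$. In particular $K\subset V\ot T'$, so $T'=T$ and $\Sigma'=\Sigma(X)$.

Finally, $X$ is recovered from $\Sigma(X)$ by $K=\ker\gamma$, and $T=0$ exactly when $K=0$.
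\end{proof}

\begin{example}\label{ex:basic}
We give two frames with $K=0$.
\begin{enumerate}
\item Take $P=Q=F$, $U=V$ and $\alpha=\beta=\mathrm{id}$. Then $\varphi$ is the identity of $V\ot V$.
\item Identify $V$, $P$ and $U$ with the spaces of polynomials in $t$ of degree at most $n-1$, $1$ and $n$ respectively. Let $\alpha$ be multiplication, and let $Q=0$. Writing $s$ for the variable of the first tensor factor, $\varphi$ sends a pair of symmetric polynomials $g,h$ in $s,t$ to $g+th$. If $g+th=0$, then also $g+sh=0$, so $g=h=0$. The source and target both have dimension $n(n+1)$, so $\varphi$ is bijective. The actions on the bimodule are
\[(g+th)\cdot a=a_s(g+th),\qquad a\cdot(g+th)=a_t(g)+t\,a_t(h),\]
where the subscript indicates the variable on which $a$ acts.
\end{enumerate}
\end{example}

\section{Matrices of order two}\label{sec:two}

In this section $n=2$. We write $\bar a=\tr(a)-a$, and we fix the basis
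\[h_1=e_{11}-e_{22},\qquad h_2=e_{12},\qquad h_3=e_{21}\]
of $\sll_2$. The \emph{Cayley bimodule} $\Cay$ is $V$ with $R_a=a$ and $L_a=\bar a$. We denote by $X_6$ the frame of Example~\ref{ex:basic}(2), so that $G(X_6)$ has dimension six.

\begin{definition}
For a left module $W$ over the free associative algebra $F\langle x_1,x_2,x_3\rangle$, let $M(W)$ be the space $A\ot W$ with the actions
\begin{equation}\label{eq:MW}
(m\ot w)\cdot a=m\bar a\ot w,\qquad a\cdot(m\ot w)=am\ot w+\frac{\tr m}{2}\sum_{i=1}^3[h_i,a]\ot x_iw.
\end{equation}
Let $W_0$ be the simple module $F^2$ on which $x_1,x_2,x_3$ act by $h_1,2h_2,2h_3$.
\end{definition}

\begin{theorem}\label{thm:two}
Every irreducible unital right alternative bimodule over $\Mat_2(F)$ is isomorphic to exactly one of
\[A,\qquad\Cay,\qquad G(X_6),\qquad M(W),\]
where $W$ runs over the isomorphism classes of simple $F\langle x_1,x_2,x_3\rangle$-modules other than $W_0$. All of these are irreducible unital right alternative bimodules.
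\end{theorem}

For the bimodules of dimension at most six, compare \cite{MS01}. The proof needs one observation and two lemmas.

\begin{remark}\label{rem:swap}
The space $\Lambda^2V$ is spanned by $\omega=v_1\ot v_2-v_2\ot v_1$, and for $y\in Q$ we have
\begin{equation}\label{eq:omega}
\varphi(0,\omega\ot y)=v_1\ot\beta(v_2\ot y)-v_2\ot\beta(v_1\ot y).
\end{equation}
So giving $\beta$ is the same as giving an arbitrary linear map $Q\to V\ot U$. In a frame, we may therefore identify $Q$ with a subspace such that
\[V\ot U=\varphi(S^2V\ot P)\oplus Q\oplus K.\]
In particular, exchanging $Q$ and $K$ takes frames to frames and preserves simplicity.
\end{remark}

\begin{lemma}\label{lem:six}
The frame $X_6$ is simple. Up to isomorphism, it is the only simple frame in which $\alpha$ is not injective.
\end{lemma}
\begin{proof}
In a subframe of $X_6$ we have $3\dim P'=2\dim U'$, so $\dim P'$ is $0$ or $2$. Hence $X_6$ is simple.

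Now let $X$ be simple and $0\neq c\in\ker\alpha$. Let $P'$ be the smallest subspace with $c\in V\ot P'$, so that $\dim P'\leq2$, and put $U'=\alpha(V\ot P')$. Since $\varphi$ embeds $S^2V\ot P'$ in $V\ot U'$, we get
\[3\dim P'\leq2\dim U'\leq2(2\dim P'-1).\]
This forces $\dim P'=2$ and $\dim U'=3$. Thus $P'$ and $U'$ form a subframe with $Q'=K'=0$, which must be all of $X$. So $U=(V\ot P)/Fc$ for a tensor $c$ of rank two, and any two such tensors are conjugate under $\operatorname{GL}(P)$.
\end{proof}

For a module $W$, let $X(W)$ be given by
\[P=Q=W,\qquad U=V\ot W,\qquad\alpha=\mathrm{id},\qquad\beta=\mathrm{id}+\sum_i h_i\ot x_i,\qquad K=0.\]

\begin{lemma}\label{lem:XW}
The assignment $W\mapsto X(W)$ is an equivalence from $F\langle x_1,x_2,x_3\rangle$-modules to frames with $\alpha$ bijective and $K=0$. Furthermore, $G(X(W))\cong M(W)$, and $X(W)$ is simple if and only if $W$ is simple and not isomorphic to $W_0$.
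\end{lemma}
\begin{proof}
Identify $A$ with $V\ot V$ by $m\mapsto(1\ot m)\omega$. Since $(a\ot1)\omega=(1\ot\bar a)\omega$, the operators $1\ot a$ and $a\ot1$ become $m\mapsto am$ and $m\mapsto m\bar a$. The subspaces $S^2V$ and $\Lambda^2V$ become $\sll_2$ and $F1$.

By Remark~\ref{rem:swap}, a frame with $\alpha$ bijective and $K=0$ amounts to a space $W=P$ together with a complement $Q$ of $\sll_2\ot W$ in $A\ot W$. Such a complement has the form
\begin{equation}\label{eq:graph}
Q=\Big\{1\ot w+\sum_ih_i\ot x_iw~\Big|~w\in W\Big\}
\end{equation}
for unique operators $x_i$ on $W$. A linear map $W\to W'$ respects the complements exactly when it commutes with the $x_i$. This proves the equivalence.

For $X(W)$, both the source and the target of $\varphi$ are $A\ot W$. By \eqref{eq:phi} and \eqref{eq:action},
\[\varphi^{\pm1}(m\ot w)=m\ot w\pm\frac{\tr m}2\sum_ih_i\ot x_iw,\qquad L_a\varphi(m\ot w)=am\ot w+\frac{\tr m}2\sum_ih_ia\ot x_iw.\]
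Composing $L_a\varphi$ with $\varphi^{-1}$ gives \eqref{eq:MW}.

If $X(W)$ is simple, then clearly so is $W$. Suppose that $W$ is simple and that $X'$ is a nonzero proper subframe of $X(W)$. We have
\[\sll_2\ot P'\subset A\ot P'\subset V\ot U'=(\sll_2\ot P')\oplus Q'.\]
So $Q'\cap(A\ot P')$ is a complement of $\sll_2\ot P'$ in $A\ot P'$. By \eqref{eq:graph}, $P'$ is then a submodule of $W$. It is proper because $U'\neq U$, hence $P'=0$ and $V\ot U'=Q'$.

Pick $0\neq y\in U'$. There are $w_1,w_2\in W$, necessarily linearly independent, with $\varphi(0,\omega\ot w_i)=v_i\ot y$. By \eqref{eq:omega}, this means that
\[\beta(v_1\ot w_1)=\beta(v_2\ot w_2)=0,\qquad\beta(v_2\ot w_1)=-\beta(v_1\ot w_2)=y.\]
We substitute
\[\beta(v_1\ot w)=v_1\ot(1+x_1)w+v_2\ot x_3w,\qquad\beta(v_2\ot w)=v_1\ot x_2w+v_2\ot(1-x_1)w,\]
and obtain
\[x_1w_1=-w_1,\quad x_1w_2=w_2,\quad x_2w_1=-2w_2,\quad x_2w_2=0,\quad x_3w_1=0,\quad x_3w_2=-2w_1.\]
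So $(w_2,-w_1)$ is the standard basis of a copy of $W_0$, and $W\cong W_0$. Conversely, for $W=W_0$ these equations hold with $y=2(v_2\ot w_1-v_1\ot w_2)$. Then $P'=0$, $Q'=Q$, $U'=Fy$ is a nonzero proper subframe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Theorem~\ref{thm:frames}, it is enough to list the simple frames $X$ with $K=0$. If $\alpha$ is not injective, then $X\cong X_6$ by Lemma~\ref{lem:six}. Otherwise, put $U'=\alpha(V\ot P)$. Since $\varphi(S^2V\ot P)\subset V\ot U'$, the spaces $P$, $Q\cap(V\ot U')$ and $U'$ form a subframe. If $U'=U$, then $\alpha$ is bijective and Lemma~\ref{lem:XW} applies.

If $U'=0$, then $P=0$ and $Q=V\ot U$. Every subspace of $U$ gives a subframe, so $X$ is simple exactly when $\dim U=1$. In that case $G(X)=V$ and $R_a=a$. Also $L_a+R_a=\tr(a)$, since this is the action of $\Delta(a)$ on $\Lambda^2V$. Thus $G(X)=\Cay$. The three cases are mutually exclusive, which completes the proof.
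\end{proof}

\section{Existence of frames}\label{sec:exist}

From now on, $F$ is algebraically closed and all spaces are finite dimensional. The \emph{type} of a frame is $(p,q,u)=(\dim P,\dim Q,\dim U)$. We put
\[\nu=\nu(p,q)=(n+1)p+(n-1)q.\]
The source of $\varphi$ has dimension $n\nu/2$, so
\begin{equation}\label{eq:k}
k:=\dim K=n(u-\nu/2).
\end{equation}

\begin{proposition}\label{prop:exist}
If $p+q\neq1$, a frame of type $(p,q,u)$ exists if and only if $u\geq\nu/2$. If $p+q=1$, it exists if and only if $u\geq n-q$.
\end{proposition}

We prove this after two lemmas. Write $H=P\oplus Q$ and $\mu=(\alpha,\beta):V\ot H\to U$. We say that $(p,q)$ is \emph{good} if, for each $u\in\{\lfloor\nu/2\rfloor,\lceil\nu/2\rceil\}$, there is a map $\mu$ for which $\varphi$ has maximal rank. Note that maximal rank is an open condition on $\mu$.

\begin{lemma}\label{lem:dual}
If $(p,q)$ is good, then so is $(q,p)$.
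\end{lemma}
\begin{proof}
Both values of $u$ are at most $n(p+q)$, so we may choose $\mu$ to be surjective as well. Let $J=\ker\mu$, and let $E\subset V\ot V\ot H$ be the source of $\varphi$. The natural maps
\[\varphi:E\to(V\ot V\ot H)/(V\ot J),\qquad V\ot J\to(V\ot V\ot H)/E\]
have the same kernel and the same cokernel. So the second has maximal rank, and so does its transpose
\[(S^2V^*\ot Q^*)\oplus(\Lambda^2V^*\ot P^*)\to V^*\ot J^*.\]
This transpose is the map \eqref{eq:phi} attached to the restriction map $V^*\ot H^*\to J^*$. Since $\nu(p,q)+\nu(q,p)=2n(p+q)$, the dimension $\dim J=n(p+q)-u$ takes the two values required for $(q,p)$.
\end{proof}

\begin{lemma}\label{lem:three}
The pairs $(3,0)$ and $(2,1)$ are good.
\end{lemma}
\begin{proof}
The definition of a good pair makes sense for all $n\geq0$, and we use induction from $n$ to $n+2$. For $n=0$ there is nothing to prove. For $n=1$ we have $u=p$, and we take $\alpha$ to be an isomorphism.

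Let $b_1,b_2,b_3$ be a basis of $H$, with $b_1,b_2\in P$ and $b_3\in Q$ in the case $(2,1)$. Let $\eps$ be the operator on $H$ which is $1$ on $P$ and $-1$ on $Q$. Define $h\in\End(H)$ by
\[hb_1=b_2,\qquad hb_2=b_3,\qquad hb_3=b_2.\]
It has the three distinct eigenvalues $0,1,-1$. Put $P_0=\{z\in P\mid h\eps hz\in P\}$. In the case $(3,0)$ we have $P_0=H$. In the case $(2,1)$ we have $h\eps hb_1=b_3$ and $h\eps hb_2=-b_2$, so $P_0=Fb_2$. In both cases,
\begin{equation}\label{eq:span}
P+h\eps hP=H,\qquad\dim(H^n\oplus P_0)=\nu.
\end{equation}
Fix a space $U$ of dimension $u\in\{\lfloor\nu/2\rfloor,\lceil\nu/2\rceil\}$.

\smallskip
\noindent\textbf{Step 1.} We claim that there is a linear map $\widetilde\mu:H^{n+1}\to U$ such that
\[\psi:H^n\oplus P_0\to U\oplus U,\qquad\psi(w)=(\widetilde\mu w,\widetilde\mu hw),\]
has maximal rank. Here $h$ acts on each copy of $H$.

Suppose that a plane is spanned by two eigenvectors of $h$ with different eigenvalues, and let $\ell$ be the functional equal to $1$ on both. Then $w\mapsto(\ell w,\ell hw)$ is a bijection from the plane to $F^2$. The space $H^2$ is a direct sum of three such planes, and $H$ is the sum of one such plane and an eigenline. So $H^m$ is a direct sum of such planes and, if $m$ is odd, one eigenline.

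In the case $(3,0)$, we decompose $H^{n+1}$ in this way. In the case $(2,1)$, we decompose $H^n$. If $n$ is even, we keep $P_0$ as an extra line. If $n$ is odd, we combine $P_0$ with the remaining eigenline $Fe$ into a plane. For this plane we use a functional with $\ell(e)=1$, $\ell(b_2)=0$ and $\ell(b_3)=1$, where $b_2,b_3$ lie in the last copy of $H$. The map $w\mapsto(\ell w,\ell hw)$ is again a bijection.

We have now split $H^n\oplus P_0$ into $\lfloor\nu/2\rfloor$ planes and at most one line, on which we choose any nonzero functional. As $D$ runs over these pieces, the subspaces $D+hD$ are independent. So each functional extends to $H^{n+1}$ in such a way that it vanishes on $D+hD$ for all the other pieces. We take these functionals as the coordinates of $\widetilde\mu$, omitting the one for the line if $u<\nu/2$. This proves the claim.

\smallskip
\noindent\textbf{Step 2.} Put $r=n+1$ and $s=n+2$, and write $\widetilde\mu=(\mu_1,\dots,\mu_n,\mu_s)$ with $\mu_j:H\to U$. The first $n$ components define a map $\mu$, for which $\varphi$ takes the form
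\[(y_{ij})_{i,j\leq n}\mapsto\Big(\sum_{j\leq n}\mu_jy_{ij}\Big)_{i\leq n},\qquad y_{ij}\in H,\quad y_{ji}=\eps y_{ij}.\]
By Step 1 and the induction hypothesis, we can choose $\widetilde\mu$ so that both $\varphi$ and $\psi$ have maximal rank. They are both injective if $2u\geq\nu$, and both surjective if $2u\leq\nu$.

Passing from $n$ to $n+2$ increases $\nu/2$ by $3$. We therefore take $U'=U\oplus H$ and
\[\mu'_j=(\mu_j,0)\quad(j\leq n),\qquad\mu'_r=(0,\mathrm{id}),\qquad\mu'_s=(\mu_s,-\eps h\eps).\]
For $1\leq i\leq n+2$, the $i$-th component of the new map $\varphi'$ is
\[\Big(\sum_{j\leq n}\mu_jy_{ij}+\mu_sy_{is},\ \ \eps(y_{ri}-hy_{si})\Big)\in U\oplus H.\]

The $H$-parts of these components can take arbitrary values. For $i\neq r$, this is arranged by the choice of $y_{ri}$. After that choice, $y_{rr}-hy_{sr}$ differs from $y_{rr}-h\eps hy_{ss}$ by a fixed vector. Since $y_{rr},y_{ss}\in P$ are arbitrary, this takes every value by \eqref{eq:span}.

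It therefore suffices to consider the $U$-parts on the subspace where the $H$-parts vanish, that is, where $y_{ri}=hy_{si}$ for all $i$. This subspace is freely parametrized by $(y_{ij})_{i,j\leq n}$ and by
\[w=(y_{s1},\dots,y_{sn},y_{ss})\in H^n\oplus P_0.\]
On it, the $U$-parts for $i=s,r$ are $\psi(w)$. The $U$-parts for $i\leq n$ are $\varphi((y_{ij})_{i,j\leq n})$ plus a linear function of $w$. This is a block triangular map with diagonal blocks $\varphi$ and $\psi$, so $\varphi'$ has maximal rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
A frame exists exactly when $\varphi$ can be made injective. If $p+q=1$, the kernel of $\varphi$ is $S^2(\ker\alpha)$ or $\Lambda^2(\ker\beta)$, which gives the stated bound. The case $p+q=0$ is trivial.

Let $p+q\geq2$. The bound is necessary by \eqref{eq:k}. By Example~\ref{ex:basic} and Lemmas~\ref{lem:dual} and~\ref{lem:three}, all pairs with sum $2$ or $3$ are good. Write $(p,q)$ as a sum of such pairs, at most one of which has sum $3$. Since $\nu$ is even on pairs with sum $2$, a direct sum gives an injective $\varphi$ with $u=\lceil\nu/2\rceil$. Enlarging $U$ preserves injectivity.
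\end{proof}

\section{Classification of finite dimensional bimodules}\label{sec:class}

We define the type of a nonassociative irreducible bimodule to be the type of its frame. In this section, we determine which types occur and describe the bimodules of each type. For $p+q\geq1$, put
\[u_{\min}(p,q)=\begin{cases}\max\{2p,\ (4p+2q)/3\}&\text{if }n=2,\\ n-q&\text{if }n\geq3\text{ and }p+q=1,\\ \nu(p,q)/2&\text{if }n\geq3\text{ and }p+q\geq2.\end{cases}\]

Let $\Gamma$ be the quiver with three sources and one sink, and with $n$ arrows from each source to the sink. A frame is a representation of $\Gamma$ of dimension $d=(p,q,k,u)$, whose arrows are the components of $\alpha$, of $\beta$, and of the inclusion $\kappa:K\to V\ot U$. Up to isomorphism, frames are exactly the representations for which
\[(\varphi,\kappa):(S^2V\ot P)\oplus(\Lambda^2V\ot Q)\oplus K\to V\ot U\]
is bijective. We use the linear form and the Euler form
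\[\vartheta(d)=nu-\binom{n+1}2p-\binom n2q-k,\qquad\chi(d,d')=pp'+qq'+kk'+uu'-n(p+q+k)u'.\]
Recall that a representation with $\vartheta=0$ is \emph{$\vartheta$-stable} if $\vartheta>0$ on all of its nonzero proper subrepresentations. By \cite{Ki94}, the stable representations form an open subset of the affine space $\Rep(d)$ of all representations of dimension $d$. This subset has a quasi-projective geometric quotient $\mathcal M(d)$ by the base change group, whose stabilizers on it are the scalars. So, if nonempty, $\mathcal M(d)$ is irreducible of dimension $1-\chi(d,d)$.

\begin{theorem}\label{thm:class}
A nonassociative irreducible right alternative bimodule over $\Mat_n(F)$ of type $(p,q,u)$ exists if and only if one of the following holds:
\begin{enumerate}
\item $p+q\geq1$ and $u_{\min}(p,q)\leq u\leq n(p+q)$;
\item $(p,q,u)=(0,0,1)$;
\item $n=2$, and $(p,q,u)$ is $(2,0,3)$ or $(0,2,1)$.
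\end{enumerate}
For such a type, define $k$ by \eqref{eq:k}. Then $X\mapsto G(X)$ is a bijection from the open subset $\{\det(\varphi,\kappa)\neq0\}$ of $\mathcal M(d)$ to the set of isomorphism classes of these bimodules. This open subset is an irreducible variety of dimension
\[1+n(p+q+k)u-p^2-q^2-k^2-u^2.\]
\end{theorem}

The proof uses the following lemma, which adapts Kac's argument for dimension vectors in the fundamental region (\cite{Ka80}).

\begin{lemma}\label{lem:negative}
Suppose that $(p,q,u)$ satisfies condition (1), and that $d=d'+d''$ for nonzero dimension vectors with $\vartheta(d')=\vartheta(d'')=0$. Then $\chi(d',d'')<0$.
\end{lemma}
\begin{proof}
The kernel of $\vartheta$ has the basis
\[d_1=(2,0,0,n+1),\qquad d_2=(0,2,0,n-1),\qquad d_3=(0,0,n,1).\]
In this basis, $d$ has the nonnegative coordinates $c=(p/2,q/2,k/n)$, and we define $c',c''$ likewise. A direct computation gives
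\[\big(\chi(d_i,d_j)\big)=\begin{pmatrix}5-n^2&-(n-1)^2&-(n-1)\\-(n+1)^2&5-n^2&-(n+1)\\-(n+1)(n^2-1)&-(n-1)(n^2-1)&1\end{pmatrix}.\]
Let $C$ be the symmetric matrix that agrees with this one on and above the diagonal. Then $\chi(d_i,d_j)\leq C_{ij}$ for all $i,j$, and $C_{ij}<0$ for $i\neq j$.

We have $(Cc)_3=u-n(p+q)\leq0$. If $n\geq3$, then $(Cc)_1$ and $(Cc)_2$ are negative. If $n=2$, then
\[(Cc)_1=2p-u\leq0,\qquad(Cc)_2=4p+2q-3u\leq0.\]
Let $I=\{i\mid c_i>0\}$, and put $t_i=c'_i/c_i\in[0,1]$ for $i\in I$. With all indices in $I$, we have
\[\chi(d',d'')\leq\sum_{i,j}C_{ij}c'_ic''_j=\sum_it_i(1-t_i)c_i(Cc)_i+\sum_{i<j}C_{ij}c_ic_j(t_i-t_j)^2\leq0.\]

Suppose that $\chi(d',d'')=0$. Then all the $t_i$ are equal. Their common value lies strictly between $0$ and $1$, so $(Cc)_i=0$ for all $i\in I$. For $n\geq3$, this forces $I=\{3\}$, which is impossible because $C_{33}=1$.

For $n=2$, equality in the first inequality requires $\chi(d_i,d_j)=C_{ij}$ for all $i,j\in I$. Since $\chi(d_2,d_1)=\chi(d_3,d_1)=-9$ while $C_{21}=C_{31}=-1$, the set $I$ is a singleton or $\{2,3\}$. The corresponding principal minors of $C$ are $1$ and $-8$. They are nonzero, which contradicts $(Cc)_i=0$ for $i\in I$.
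\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:frames}, we can work with simple frames.

We first prove necessity. In a simple frame, put $U'=\im\alpha+\im\beta$. Since $\im\varphi\subset V\ot U'$, the spaces $P,Q,U',K\cap(V\ot U')$ form a subframe. If $U'=0$, then $P=Q=0$ and every subspace of $U$ gives a subframe, so we are in case (2). Otherwise $U'=U$, so $p+q\geq1$ and $u\leq n(p+q)$.

For $n\geq3$, the lower bound follows from Proposition~\ref{prop:exist}. Let $n=2$. By Lemma~\ref{lem:six}, either $u\geq2p$ or the type is $(2,0,3)$. We also apply the previous paragraph to the simple frame of type $(p,k,u)$ obtained by exchanging $Q$ and $K$ (Remark~\ref{rem:swap}). It shows that either the original type is $(0,2,1)$, or $u\leq2(p+k)$. By \eqref{eq:k}, the last inequality says that $3u\geq4p+2q$.

Next, we prove sufficiency. Frames of the types in (2) and (3) exist by Proposition~\ref{prop:exist}. Those with $u=1$ are clearly simple, and $X_6$ is simple by Lemma~\ref{lem:six}.

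Assume (1). Then Proposition~\ref{prop:exist} applies; for $n=2$, adding the inequalities $u\geq2p$ and $3u\geq4p+2q$ gives $2u\geq\nu$. So the frames form a nonempty open subset of $\Rep(d)$. A frame which is not simple has a subrepresentation of dimension $d'$, for one of the finitely many decompositions $d=d'+d''$ of Lemma~\ref{lem:negative}.

We now use the standard dimension count (see \cite{Sch92}). The collections of subspaces of dimension $d'$ form a product of Grassmannians of dimension $p'p''+q'q''+k'k''+u'u''$. Preserving a given collection imposes $n(p'+q'+k')u''$ independent linear conditions on $\Rep(d)$. Hence the representations with a subrepresentation of dimension $d'$ form a set of dimension at most
\[\dim\Rep(d)+\chi(d',d'')<\dim\Rep(d).\]
It follows that the general frame of dimension $d$ is simple.

Finally, the map $(\varphi,\kappa)$ remains injective on any subrepresentation of a frame. So $\vartheta\geq0$ on that subrepresentation, with equality exactly when it is a subframe. Thus a frame is simple if and only if it is $\vartheta$-stable, and the remaining statements follow.
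\end{proof}

Setting $k=0$, we obtain the unital case.

\begin{corollary}\label{cor:unital}
Let $n\geq3$. The finite dimensional nonassociative irreducible unital bimodules over $\Mat_n(F)$ form one irreducible family for each pair of nonnegative integers $(p,q)$ with $p+q\geq2$ and $(n-1)(p+q)$ even. The bimodules in this family have dimension $\binom{n+1}2p+\binom n2q$, and the family has dimension
\[1+\frac{(n^2-2)(p+q)^2-3(p-q)^2}{4}.\]
For $n=2$, the dimensions that occur are $2$, $6$ and $4m$ for all $m\geq1$, and the family in dimension $4m$ has $2m^2+1$ parameters.
\end{corollary}

\begin{example}
The pair $(0,2)$ gives the minimal dimension $n(n-1)$ found in \cite{MPS22}. We see that the irreducible unital bimodules of this dimension form a family with $n^2-4$ parameters. For $n=3$, the dimensions of the irreducible unital bimodules are exactly $6,9,12,15,\dots$.
\end{example}

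The free algebra of Theorem~\ref{thm:two} also appears for larger $n$.

\begin{proposition}\label{prop:wild}
For $n\geq3$, there is a fully faithful functor from finite dimensional $F\langle x_1,x_2,x_3\rangle$-modules to unital bimodules over $\Mat_n(F)$ which takes simple modules to irreducible bimodules.
\end{proposition}
\begin{proof}
Take $P=Q=W$, $U=V\ot W$, $K=0$, $\alpha=\mathrm{id}$ and
\[\beta=\mathrm{id}+e_{12}\ot x_1+e_{23}\ot x_2+e_{13}\ot x_3.\]
The map $\varphi$ is the identity on $S^2V\ot W$ and induces a unipotent operator on the quotient of $V\ot V\ot W$ by this subspace. So we have a frame. A morphism between two such frames satisfies $f_U=1\ot f_P$ and $(1\ot f_P)\beta=\beta'(1\ot f_Q)$. Comparing matrix entries shows that $f_P=f_Q$ is a module homomorphism. By Proposition~\ref{prop:systems}, the functor is fully faithful.

In a subframe, $U'$ contains $V\ot P'$ and $\beta(V\ot Q')$, which have dimensions $np'$ and $nq'$. But $\dim U'=\nu(p',q')/2$ is an average of these two numbers with positive weights. Hence $U'=V\ot P'=\beta(V\ot Q')$, which implies that $P'=Q'$ is a submodule of $W$.
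\end{proof}

\subsection{Right-symmetric bimodules}
An algebra is \emph{right-symmetric}, or pre-Lie, if $(x,y,z)=(x,z,y)$. Irreducible unital right-symmetric bimodules over $\Mat_2(F)$ have been classified under additional hypotheses in \cite{PoS21} and \cite{Po22}. Our results give large families of such bimodules for every $n$.

If we write the right action as $m\cdot a=-R_am$, a right-symmetric bimodule is a module over the algebra $\mathcal E$ with generators $L_a,R_a$, linear in $a$, and relations \eqref{eq:L} and $[R_a,R_b]=R_{[a,b]}$. In particular, every Graves bimodule is an $\mathcal E$-module. The relations are preserved by
\[\mathcal E\to U(\gl_n)\ot\mathcal E,\qquad R_a\mapsto a\ot1+1\ot R_a,\qquad L_a\mapsto1\ot L_a.\]
So $\mathcal E$ is a comodule algebra, and $Y\ot M$ is an $\mathcal E$-module for every $\gl_n$-module $Y$ and $\mathcal E$-module $M$. This tensor product goes back to \cite{Dz99}. A coaction of the same shape is used in \cite{GR25} to construct the simple modules of the mirabolic quantum group.

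\begin{proposition}
Let $\operatorname{char}F=0$. Let $M$ be an irreducible unital Graves bimodule with $\dim M\neq n^2$, and let $Y$ be a simple $\gl_n$-module on which the identity matrix acts by $-2$. Then $Y\ot M$ is an irreducible unital right-symmetric bimodule, and it determines $Y$ and $M$ up to isomorphism.
\end{proposition}
\begin{proof}
Let $D\subset\End(M)$ be the algebra generated by the $L_a$. We claim that $D=\End(M)$. By \eqref{eq:L}, each $\operatorname{ad}R_b$ is a derivation of $D$. It preserves the radical of $D$, which is the kernel of the trace form, and it kills the central idempotents. Since $M$ is irreducible, $D$ is simple. So $M=Y_0\ot M_0$ with $D=\End(M_0)$.

Derivations of $D$ are inner, so there is a unique decomposition $R_b=y_b\ot1+1\ot r_b$ with $\tr r_b=0$. This makes $Y_0$ and $M_0$ into $\gl_n$-modules, with $Y_0$ simple. Now $M$ is a sum of copies of $V$ as an $\sll_n$-module. If $\dim Y_0>1$, adding highest weights shows that $Y_0\cong V$ and that $\sll_n$ acts trivially on $M_0$. Then $L_aL_b=L_{ab}$ for all $b\in\sll_n$, and hence for all $b\in A$. This gives $\dim M_0=n$ and $\dim M=n^2$, which is excluded. The claim follows.

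Consequently, every submodule of $Y\ot M$ has the form $Y'\ot M$ for a $\gl_n$-submodule $Y'$, so $Y\ot M$ is irreducible. It is unital because $L_1=\mathrm{id}$ and $R_1=-\mathrm{id}$. It also determines the operators $L_a$ on $M$ up to simultaneous conjugation. By \eqref{eq:L}, these determine the operators $R_a$ on $M$ up to a character of $\gl_n$, which vanishes because $M$ is unital. Finally, $Y$ is recovered as the multiplicity space of $M$.
\end{proof}

\begin{thebibliography}{MPS22}

\bibitem[A54]{A54} A.~A. Albert, \emph{The structure of right alternative algebras}, Ann. of Math. \textbf{59} (1954), 408--417.

\bibitem[DN]{DN} V.~T. Filippov, V.~K. Kharchenko and I.~P. Shestakov (eds.), \emph{Dniester Notebook: unsolved problems in the theory of rings and modules}, 4th ed., 1993. English translation in: Non-associative algebra and its applications, Chapman \& Hall/CRC, 2006.

\bibitem[Dz99]{Dz99} A.~Dzhumadil'daev, \emph{Cohomologies and deformations of right-symmetric algebras}, J. Math. Sci. \textbf{93} (1999), 836--876.

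\bibitem[GR25]{GR25} P.~Goyal and D.~Rosso, \emph{Representation theory of mirabolic quantum $\mathfrak{sl}_n$}, arXiv preprint, 2025.

\bibitem[J54]{J54} N.~Jacobson, \emph{Structure of alternative and Jordan bimodules}, Osaka Math. J. \textbf{6} (1954), 1--71.

\bibitem[JR50]{JR50} N.~Jacobson and C.~E. Rickart, \emph{Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. \textbf{69} (1950), 479--502.

\bibitem[Ka80]{Ka80} V.~G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem[Ki94]{Ki94} A.~D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem[MPS22]{MPS22} L.~I. Murakami, S.~V. Pchelintsev and O.~V. Shashkov, \emph{Right alternative unital bimodules over the matrix algebras of order $\geq3$}, Siberian Math. J. \textbf{63} (2022).

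\bibitem[MS01]{MS01} L.~S.~I. Murakami and I.~Shestakov, \emph{Irreducible unital right alternative bimodules}, J. Algebra \textbf{246} (2001), 897--914.

\bibitem[PS24]{PS24} S.~V. Pchelintsev and O.~V. Shashkov, \emph{Simple right alternative superalgebras}, J. Math. Sci. \textbf{284} (2024), 527--544.

\bibitem[PSS21]{PSS21} S.~V. Pchelintsev, O.~V. Shashkov and I.~P. Shestakov, \emph{Right alternative bimodules over Cayley algebra and coordinatization theorem}, J. Algebra \textbf{572} (2021), 111--128.

\bibitem[Po22]{Po22} A.~P. Pozhidaev, \emph{On nonconstant pre-Lie bimodules over $M_2(F)$}, Siberian Math. J. \textbf{63} (2022), 326--335.

\bibitem[PoS21]{PoS21} A.~P. Pozhidaev and I.~P. Shestakov, \emph{On the right-symmetric algebras with a unital matrix subalgebra}, Siberian Math. J. \textbf{62} (2021), 138--147.

\bibitem[S52]{S52} R.~D. Schafer, \emph{Representations of alternative algebras}, Trans. Amer. Math. Soc. \textbf{72} (1952), 1--17.

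\bibitem[Sch92]{Sch92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

\end{thebibliography}

\end{document}
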